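# Kähler–Einstein compactifications of semisimple groups of large rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the smooth Kähler–Einstein compactifications of semisimple groups whose simple factors have large rank. They are the products of members of three homogeneous series and of one non-homogeneous series, formed by quotients of Grassmann manifolds by $\mathbb C^*$. We prove that the anticanonical quotient $\mathcal Q_{s,p,n}$ of $G(p,n)$ is Kähler–Einstein for all values of the parameters. We also show that the boundary of a K-semistable compactification, singular or not, involves only $O(\log r)$ simple roots of a factor of rank $r$. Lastly, we answer Fang's question on the flatness of the map $\mathcal P_{\overline s,p,n}$.

**Contents.** 1. Introduction. 2. Basic properties of group compactifications. 3. The existence of Kähler–Einstein metrics on $\mathcal Q_{s,p,n}$. 4. The boundary of K-semistable compactifications. 5. Smooth compactifications. 6. Blow-ups with vector-valued parameters.

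## 1. Introduction

Let $E=E_1\oplus E_2$ be a complex vector space with $\dim E=n$ and $\dim E_1=s$, where $0<s<n$. Let $G(p,n)$, $0<p<n$, be the Grassmann manifold of $p$-planes in $E$. The group $\mathbb C^*$ acts by scaling $E_2$, and this action lifts naturally to the anticanonical bundle.

**Definition 1.1.** The *anticanonical quotient* of $G(p,n)$ is
$$\mathcal Q_{s,p,n}:=\operatorname{Proj}\bigoplus_{m\ge0}H^0\big(G(p,n),-mK\big)^{\mathbb C^*}.$$

Fang [Fa] attached to the same action a Fano manifold $\mathcal M_{s,p,n}$, and conjectured that it always carries a Kähler–Einstein metric. The two varieties compactify the same homogeneous space of $GL(E_1)\times GL(E_2)$. For $s=p$ and $n=2p$ this space is $PGL_p$, the manifold $\mathcal M_{p,p,2p}$ is the wonderful compactification [DP], and $\mathcal Q_{p,p,2p}$ lies in the middle of Thaddeus's chain of flips [Th].

The existence statement holds without exception for the quotient.

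**Theorem 1.2.** *For all $s,p,n$, the variety $\mathcal Q_{s,p,n}$ is $\mathbb Q$-Fano and admits a Kähler–Einstein metric. It is smooth if $n$ does not divide $ps$.*

On a singular variety the metric is understood in the usual weak sense.

Let $G$ be a connected reductive group. A *compactification* of $G$ is a normal projective $G\times G$-variety containing $G$ as its open orbit. Delcroix [De1, De2] reduced the existence of a Kähler–Einstein metric on a Fano compactification to the position of a barycenter. His criterion has been evaluated mostly in small rank, for instance in [De1], [LPY] and [LTZ], and for $\mathcal M_{p,p,2p}$ with $p\le5$ in [Fa] and its appendix by Chen. Our main result determines what it yields in large rank.

**Theorem 1.3.** *There is an integer $r_0$ with the following property. Let $G$ be a connected semisimple group whose simple factors all have rank at least $r_0$, and let $X$ be a smooth compactification of $G$. Then $X$ is Fano and admits a Kähler–Einstein metric if and only if $G\subset X$ is a product of embeddings from the following list.*

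- (A) *$PGL_d\subset\mathbb P(M_{d\times d})$, embedded by $g\mapsto g$ or by $g\mapsto{}^tg^{-1}$.*
- (B) *$PGL_d\subset\mathcal Q_{d,d,2d}$, with $d$ odd.*
- (C) *$Sp_{2d}\subset LG(2d,4d)$, the Lagrangian Grassmannian.*
- (D) *$SO_m\subset OG(m,2m)$, one component of the orthogonal Grassmannian.*

*In* (C) *and* (D), *a group element is sent to its graph.*

**Remark 1.4.** In large rank, the groups $SL_d$, $\operatorname{Spin}_m$, $PSp_{2d}$ and $PSO_{2d}$ therefore have no smooth Kähler–Einstein compactification. The wonderful compactifications are absent from the list, so the conjecture of [Fa] does not hold as stated. Theorem 1.2 is a substitute for it.

The manifolds (B) are not homogeneous. Indeed, by Section 2.2, a regular function on $PGL_d$ with poles along only one of the two boundary divisors is constant.

Theorem 1.3 rests on an obstruction that needs no smoothness. Each boundary divisor of $X$ corresponds to a primitive dominant coweight $v$. Let $\mathcal V$ be the set of these coweights.

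**Definition 1.5.** A simple root $\alpha$ is *involved* in the boundary of $X$ if $\langle\alpha,v\rangle>0$ for some $v\in\mathcal V$. We write $I(X)$ for the set of involved roots.

**Example 1.6.** The boundary of $\mathbb P(M_{d\times d})$ involves one simple root, and that of $\mathcal Q_{d,d,2d}$, $d\geq 3$, involves two. The boundary of a wonderful compactification involves all of them.

**Theorem 1.7.** *There is an absolute constant $C$ with the following property. If $X$ is a K-semistable $\mathbb Q$-Fano compactification of a connected reductive group, then $I(X)$ contains at most $C\log(r+1)$ roots of each simple factor of rank $r$.*

**Remark 1.8.** We have not computed $r_0$, and our argument gives no classification below it. We do not know whether the logarithm in Theorem 1.7 can be replaced by a constant.

Next we turn to the question raised in [Fa] for several blocks. Let $E=E_1\oplus\cdots\oplus E_t$, with $t\geq2$ and $s_i=\dim E_i\ge p$, and put $\overline s=(s_1,\dots,s_t)$. For $K=(k_1,\dots,k_t)\in\mathbb N^t$ with $\sum k_i=p$, put $V_K=\bigotimes_i\bigwedge^{k_i}E_i$. The components of the Plücker vector define a rational map
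$$G(p,n)\dashrightarrow\prod_K\mathbb P(V_K).$$
Let $\mathcal T_{\overline s,p,n}$ be the closure of its graph, and $\mathcal M_{\overline s,p,n}$ the closure of its image. In [Fa] the latter is identified with the part of $\mathcal T_{\overline s,p,n}$ lying over $G(p,s_1)$. Fang asked whether the projection $\mathcal P_{\overline s,p,n}:\mathcal T_{\overline s,p,n}\to\mathcal M_{\overline s,p,n}$ is flat.

**Theorem 1.9.** *The map $\mathcal P_{\overline s,p,n}$ is flat if and only if $p=1$ or $t\le3$.*

The case $t=2$ is in [Fa]. For $p=2$, Fang and Zhang [FZ] obtained a flat family by blowing up further ideals. The same threshold of three factors appears in Lafforgue's work [La], and our proof uses the rhombi familiar from that work and from hives [KT].

We close with the ideas of the proofs and the plan of the paper. The measure in Delcroix's criterion is the law of a system of particles on a line with logarithmic repulsion. We study it by integration by parts, as Aomoto [Ao] did for the Selberg integral and as one does for the loop equations of random matrices [Jo]. For $\mathcal Q_{s,p,n}$, a single vector field expresses each coordinate of the barycenter as the integral of a positive function. For Theorem 1.7, we regard each boundary divisor as a wall pressing on the particles. K-semistability keeps the particles close to every wall, which requires a definite amount of force, while the total force on a dyadic range of indices is bounded. Finally, smoothness shows that the involved roots either occur with bounded gaps or sit at the ends of the Dynkin diagram.

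Section 2 collects the results that we quote. Theorems 1.2, 1.7, 1.3 and 1.9 are proved in Sections 3, 4, 5 and 6, respectively.

## 2. Basic properties of group compactifications

In this section we state Delcroix's criterion and the description of compactifications by polytopes. We then derive the consequence of smoothness that is used later.

### 2.1. Delcroix's criterion

Let $X$ be a $\mathbb Q$-Fano spherical variety. Let $\Delta$ be the moment polytope of $-K_X$ with its natural linearization. Let $\Phi$ be the set of positive roots not orthogonal to $\Delta$, and $2\rho_\Phi$ their sum. Denote by $b$ the barycenter of $\Delta$ for the measure $\prod_{\beta\in\Phi}(\beta,x)\,dx$, and by $\Xi$ the cone spanned by the spherical roots.

**Theorem 2.1** ([De2]). *If $X$ is K-semistable, then $b\in2\rho_\Phi+\Xi$. The variety $X$ admits a Kähler–Einstein metric if and only if $b$ lies in the relative interior of $2\rho_\Phi+\Xi$.*

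For singular $X$, the passage from equivariant K-polystability to the metric uses [Zh] and [LXZ].

### 2.2. The polytope of a compactification

Let $G$ be connected and reductive, with Weyl group $W$ and cocharacter lattice $N$. Let $2\rho$ be the sum of the positive roots. We use the following facts from [AK], [Ti] and [De1].

The regular functions on $G$ belonging to the dominant weight $\lambda$ have a pole of order $\langle\lambda,v\rangle$ along the divisor of $v\in\mathcal V$. If $X$ is $\mathbb Q$-Fano, its moment polytope is
$$P=\{x\ \text{dominant}:\ \langle x-2\rho,v\rangle\le1\ \text{ for all }v\in\mathcal V\}.\tag{2.1}$$
The set $WP$ is a convex polytope whose primitive outer facet normals form $W\mathcal V$, and it determines $X$. In Theorem 2.1, the measure is $\pi(x)\,dx$ with
$$\pi(x)=\prod_{\beta>0}(\beta,x)^2,$$
and the cone $2\rho_\Phi+\Xi$ is $2\rho+\sum\mathbb R_{\geq0}\,\alpha$, the sum being over the simple roots.

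On a simple factor of classical type we use the standard orthonormal coordinates $x_1,\dots,x_d$. Here $d=r+1$ in type $A_r$, and $d=r$ in types $B_r$, $C_r$, $D_r$. We put $\alpha_k=\epsilon_k-\epsilon_{k+1}$ for $1\le k\le d-1$. The coordinates $\varrho_i$ of $2\rho$ satisfy $\varrho_i-\varrho_{i+1}=2$. In type $A$ we have $\varrho_1=d-1$, and in types $B$, $C$, $D$ we have $\varrho_d=1,2,0$, respectively.

### 2.3. Smoothness

Timashev's criterion [Ti] says that, transversally to a closed orbit, a smooth compactification is a product of matrix algebras. In terms of the polytope it gives the following.

**Theorem 2.2** ([Ti]). *Suppose that $X$ is smooth and Fano, and let $\lambda$ be a vertex of $WP$. The normals of the facets through $\lambda$ form a basis $e_1,e_2,\dots$ of $N$. Every root orthogonal to $\lambda$ has the form $e_i^*-e_j^*$, and its coroot is $e_i-e_j$.*

**Lemma 2.3.** *Suppose that $X$ is smooth and Fano. Let $x\in P$ and $v\in\mathcal V$ satisfy $\langle x-2\rho,v\rangle=1$. Consider the roots $\beta$ orthogonal to $x$ with $\langle\beta,v\rangle>0$. Each of them satisfies $\langle\beta,v\rangle=1$, and no two of them are orthogonal.*

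**Proof of Lemma 2.3.** Let $\lambda$ be a vertex of the smallest face of $WP$ containing $x$, and number the basis of Theorem 2.2 so that $v=e_1$. Let $\beta$ be a root as in the statement.

The facets with normals $v$ and $s_\beta v=v-\langle\beta,v\rangle\beta^\vee$ both contain $x$, hence both contain $\lambda$. They have the same support number, so $\langle\lambda,\beta^\vee\rangle=0$. By Theorem 2.2, $\beta=e_1^*-e_j^*$ for some $j$. Both assertions follow, since $\langle e_1^*-e_j^*,e_1-e_l\rangle=1$ for $j\neq l$. ∎

## 3. The existence of Kähler–Einstein metrics on $\mathcal Q_{s,p,n}$

In this section we prove Theorem 1.2. By exchanging $E_1$ and $E_2$ and by duality, we may assume that $2p\le n\le2s$. Put
$$r=\min\{p,n-s\},\qquad c=\frac{p(n-s)}n,$$
so that $0<c\le r/2$. We write $\mathcal Q$ for $\mathcal Q_{s,p,n}$.

### 3.1. The moment polytope

**Lemma 3.1.** *The variety $\mathcal Q$ is $\mathbb Q$-Fano, and it is smooth if $c\notin\mathbb Z$. If $r=1$ or $(s,p,n)=(2,2,4)$, it is homogeneous. In all other cases,*
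$$H^0(\mathcal Q,-mK_{\mathcal Q})=H^0\big(G(p,n),-mK\big)^{\mathbb C^*}.$$

**Proof of Lemma 3.1.** For a $p$-plane $V$, let $k^-$ be the dimension of $V\cap E_2$, and let $k^+$ be the rank of the projection $V\to E_2$. The least and greatest weights in its Plücker vector are $k^-$ and $k^+$. Thus $V$ is semistable if $k^-\le c\le k^+$, and stable if both inequalities are strict.

A plane preserved by an element $\ne1$ of $\mathbb C^*$ has $k^-=k^+$. So the action on the stable locus is free, and $\mathcal Q$ is smooth when $c\notin\mathbb Z$.

If $r=1$, the semistable locus is a single orbit of $GL(E_1)\times GL(E_2)$. Also $\mathcal Q_{2,2,4}=\mathbb{CP}^3$.

In the remaining cases, the non-stable locus is the union of two Schubert varieties, of codimensions
$$(p-\lfloor c\rfloor)(n-s-\lfloor c\rfloor)\qquad\text{and}\qquad\lceil c\rceil(s-p+\lceil c\rceil).$$
Both numbers are at least two. On the stable locus, $-K$ is equivariantly the pull-back of the anticanonical bundle of the quotient. This gives the formula for the sections, and shows that $-K_{\mathcal Q}$ is the ample line bundle to which $-K$ descends. As a reductive quotient of a smooth variety, $\mathcal Q$ has rational singularities. They are canonical because $K_{\mathcal Q}$ is Cartier. ∎

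Homogeneous Fano manifolds are Kähler–Einstein, so we now exclude those cases. Put $a=|n-s-p|$ and $a'=s-p$. Then
$$n=2r+a+a',\qquad p(n-s)=r(r+a).$$

**Lemma 3.2.** *The moment polytope of $\mathcal Q$ is identified with*
$$\Delta=\Big\{n\ge y_1\ge\cdots\ge y_r\ge0:\ \sum_iy_i=r(r+a)\Big\}.$$
*The density of the measure is proportional to*
$$\pi(y)=\prod_{i<j}(y_i-y_j)^2\prod_iy_i^{\,a}(n-y_i)^{a'}.$$
*The point $2\rho_\Phi$ is $y_i^0=a+2(r-i)+1$, and the spherical roots are $\epsilon_k-\epsilon_{k+1}$, $1\le k<r$.*

**Proof of Lemma 3.2.** We label each module by the highest weight of its dual. This does not affect the criterion. The Schur module of the $p\times m$ rectangle restricts without multiplicity as
$$S_{(m^p)}(E_1\oplus E_2)=\bigoplus_\nu S_{\nu^c}E_1\otimes S_\nu E_2,$$
where $\nu$ has at most $r$ parts and $\nu^c$ is its complement in the rectangle.

The anticanonical bundle is $\mathcal O(n)$, linearized so that the scalar matrices act trivially. Hence its normalized highest weights are obtained by subtracting $p$ from every entry of
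$$\big(\underbrace{n,\dots,n}_{p-r},\,n-y_r,\dots,n-y_1,\,\underbrace{0,\dots,0}_{s-p}\ ;\ y_1,\dots,y_r,\,\underbrace{0,\dots,0}_{n-s-r}\big).$$
Invariance under $\mathbb C^*$ means that $\sum y_i=p(n-s)$. This gives $\Delta$.

The roots in $\Phi$ are those joining two entries that are generically different, and their product is $\pi$. Their sum is the weight above with $y_i-p=n-s+1-2i$, that is, with $y=y^0$.

The spherical roots depend only on the open orbit, which is that of $\mathcal M_{s,p,n}$. They are computed in [Fa, §8.2]. ∎

### 3.2. The barycenter

Let $\mathbb E$ denote the mean over $\Delta$ with respect to $\pi$. Put
$$u_k=\sum_{i\le k}(y_i-y_i^0),\qquad q_i=\frac{y_i(n-y_i)}n,\qquad Q=\sum_iq_i.$$

**Lemma 3.3.** *For $1\le k<r$,*
$$\mathbb E\,u_k=\frac2n\sum_{i\le k<j}\mathbb E\left[\frac{y_j(n-y_i)}{y_i-y_j}+\frac{q_iq_j(y_i-y_j)}{Q^2}\right].\tag{3.1}$$

**Proof of Lemma 3.3.** For a vector field $Z$, write $\delta Z=\pi^{-1}\operatorname{div}(\pi Z)$. Put $Z_k=\sum_{i\le k}q_i\,\partial/\partial y_i$. The terms of $\delta Z_k$ are as follows.

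- Each $i\le k$ contributes $a+1-(a+a'+2)y_i/n$.
- Each pair $i<j\le k$ contributes $2-2(y_i+y_j)/n$.
- Each pair $i\le k<j$ contributes
$$\frac{2q_i}{y_i-y_j}=2-\frac{2y_i}n+\frac{2y_j(n-y_i)}{n(y_i-y_j)}.$$

The constant terms add up to $k(a+2r-k)=\sum_{i\le k}y_i^0$. Since $n=2r+a+a'$, the linear terms add up to $-\sum_{i\le k}y_i$. Therefore
$$\delta Z_k=-u_k+\frac2n\sum_{i\le k<j}\frac{y_j(n-y_i)}{y_i-y_j}.$$
In particular $\delta Z_r=-u_r$, which vanishes on $\Delta$.

Now put $\theta=(q_1+\cdots+q_k)/Q$ and $Z=Z_k-\theta Z_r$. From $Z_rq_i=q_i(1-2y_i/n)$ we get
$$Z_r\theta=-\frac2{nQ^2}\sum_{i\le k<j}q_iq_j(y_i-y_j).$$

The field $Z$ is tangent to every level set of $\sum y_i$, so its divergence may be computed in $\mathbb R^r$ or within $\Delta$. It is Lipschitz on $\Delta$, because $\theta q_i$ is a Lipschitz function of $q\in\mathbb R^r_{\ge0}$. It is tangent to the faces $y_1=n$ and $y_r=0$, and $\pi$ vanishes on the other facets. Hence
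$$0=\mathbb E\,\delta Z=\mathbb E\,[\delta Z_k-Z_r\theta],$$
which is (3.1). ∎

**Proof of Theorem 1.2.** By Lemma 3.2, the numbers $\mathbb E\,u_k$ are the coefficients of $b-2\rho_\Phi$ in the basis of spherical roots. They are positive by (3.1). Theorem 2.1 and Lemma 3.1 complete the proof. ∎

## 4. The boundary of K-semistable compactifications

In this section we prove Theorem 1.7. Let $X$ be a K-semistable $\mathbb Q$-Fano compactification of $G$. We write $\mathbb E$ for the mean over $P$ with respect to $\pi$, and $b=\mathbb E\,x$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

By Theorem 2.1, $b=2\rho+\sum_\alpha w_\alpha\alpha$ with all $w_\alpha\ge0$. Since $b\in P$ and the numbers $\langle\alpha,v\rangle$ are non-negative integers,
$$0\le w_\alpha\le1\qquad\text{for }\alpha\in I(X).\tag{4.1}$$
For $v\in\mathcal V$, the function $\sigma_v=1-\langle x-2\rho,v\rangle$ satisfies
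$$\sigma_v\ge0\ \text{ on }P,\qquad\mathbb E\,\sigma_v\le1.\tag{4.2}$$

### 4.1. Integration by parts

**Lemma 4.1.** *For every positive root $\beta$,*
$$\mathbb E\,\frac1{(\beta,x)}\le\frac{3}{2(\beta,b)},\qquad\mathbb E\,\frac1{(\beta,x)^2}\le\frac9{2(\beta,b)^2}.$$

**Proof of Lemma 4.1.** The function $\pi/(\beta,x)^2$ is log-concave on $P$. By Prékopa's theorem on marginals [Pr], the variable $y=(\beta,x)$ has a density $y^2g(y)$ with $g$ log-concave on $[0,\infty)$.

Put $m_j=\int y^jg(y)\,dy$. The Berwald–Borell inequality [Bo] states that $m_j/j!$ is a log-concave sequence. Hence $m_1m_3\le\frac32m_2^2$ and $m_0m_3^2\le\frac92m_2^3$. These are the two assertions. ∎

For a vector $\eta$, put
$$D_\eta=\partial_\eta\log\pi=2\sum_{\beta>0}\frac{(\beta,\eta)}{(\beta,x)},\qquad H(\eta)=\sum_{\beta>0}\frac{(\beta,\eta)^2}{(\beta,b)^2}.$$
The density $\pi$ vanishes on the walls of the chamber. So the divergence theorem gives positive measures $\nu_v$ on the remaining facets of $P$ such that
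$$\mathbb E[\partial_\eta g+gD_\eta]=\sum_{v\in\mathcal V}\langle\eta,v\rangle\int g\,d\nu_v$$
whenever $g$ is bounded and $g\pi$ is Lipschitz.

Call $\eta$ *positive* if it is a non-negative combination of simple roots. For positive $\eta$ and $0\le g\le1$ we obtain
$$0\le\mathbb E[\partial_\eta g+gD_\eta]\le\mathbb E\,D_\eta.\tag{4.3}$$

**Lemma 4.2.** *If $\eta$ is positive and $v\in\mathcal V$, then*
$$\langle\eta,v\rangle\le4\,\mathbb E\,D_\eta+24\sqrt{H(\eta)}.$$

**Proof of Lemma 4.2.** Assume that $\eta\neq0$, and write $D=D_\eta$ and $D^+=\max\{D,0\}$. By Lemma 4.1,
$$-\partial_\eta D=2\sum_{\beta>0}\frac{(\beta,\eta)^2}{(\beta,x)^2}$$
has mean at most $9H(\eta)$.

Take $g=\min\{1,D^+/\varepsilon\}$ with $\varepsilon=3\sqrt{H(\eta)}$. Then $g\pi$ is Lipschitz, $gD\ge D^+-\varepsilon$, and $\partial_\eta g\ge\partial_\eta D/\varepsilon$. The second inequality in (4.3) gives
$$\mathbb E\,D^+\le\mathbb E\,D+6\sqrt{H(\eta)}.$$

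Next take $g=\min\{1,\sigma_v/2\}$. By (4.2), the set $\{\sigma_v<2\}$ has probability at least $1/2$. On this set $\partial_\eta g=-\langle\eta,v\rangle/2$, and off it $\partial_\eta g=0$. The first inequality in (4.3) gives $\langle\eta,v\rangle\le4\,\mathbb E\,D^+$. ∎

### 4.2. Upper bounds

Factors of bounded rank satisfy Theorem 1.7 once $C$ is large. We therefore fix a factor of classical type, with the coordinates of Section 2.2. In type $D$ we choose the sign of $\epsilon_d$ so that $b_d\ge0$. Then all $b_j\ge0$ in types $B$, $C$, $D$.

Define the *forces*
$$F_k=\mathbb E\,D_{\alpha_k},\qquad1\le k\le d-1.$$
They are non-negative by (4.3). For the rest of this section, $p$ and $q$ denote indices.

**Lemma 4.3.** *Let $0\le p<q\le d$, and let $\overline b$ be the average of $b_{p+1},\dots,b_q$. Put $\xi_k=\sum_{p<i\le k}(b_i-\overline b)$. Then*
$$\sum_{p<k<q}\xi_kF_k+\frac43\sum_{j\notin(p,q]}\ \sum_{p<k<q}\frac{\xi_k\,(b_k-b_{k+1})}{(b_k-b_j)(b_{k+1}-b_j)}\le\frac32(q-p)^2.\tag{4.4}$$

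**Proof of Lemma 4.3.** The sequence $\xi_k$ is concave and vanishes at $p$ and $q$, so it is non-negative. Put
$$\eta=\sum_{p<k<q}\xi_k\alpha_k=\sum_{p<i\le q}(b_i-\overline b)\epsilon_i.$$
Then $\sum\xi_kF_k=\mathbb E\,D_\eta$. By Lemma 4.1, each root $\epsilon_i-\epsilon_j$ with $p<i<j\le q$ contributes at most $3$ to $\mathbb E\,D_\eta$. Together they contribute at most $\frac32(q-p)^2$.

The set of the other positive roots is stable under the reflection $s_k$ in $\alpha_k$, for $p<k<q$. An orbit $\{\beta,s_k\beta\}$ with $(\beta,\alpha_k)>0$ contributes to $D_{\alpha_k}$ the quantity
$$2(\beta,\alpha_k)\left(\frac1{(\beta,x)}-\frac1{(s_k\beta,x)}\right)\le0.$$
We keep only the orbits joining $k$ and $k+1$ to an index $j\notin(p,q]$. Such an orbit contributes $-2A/(BB')$, where $A=x_k-x_{k+1}$, $B=|x_k-x_j|$ and $B'=|x_{k+1}-x_j|$. Hölder's inequality and Lemma 4.1 give
$$\mathbb E\,\frac A{BB'}\ge\frac1{\mathbb EA^{-1}\cdot\mathbb EB\cdot\mathbb EB'}\ge\frac23\cdot\frac{\mathbb EA}{\mathbb EB\cdot\mathbb EB'}.$$
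This proves (4.4). ∎

For $0\le k\le d-2$, put $w_k=\sum_{i\le k}(b_i-\varrho_i)$. For $k\geq1$ this is $w_{\alpha_k}$, so all $w_k\ge0$. Define
$$J=\{k:\ 2\le k\le d-3,\ \alpha_k\in I(X)\},\qquad z_k=\varrho_k-1.$$
For $k\in J$ we have $w_k\le1$ by (4.1). Hence $b_k\le\varrho_k+1$ and $b_{k+1}\ge\varrho_{k+1}-1$, that is,
$$z_k-2\le b_{k+1}\le b_k\le z_k+2\qquad(k\in J).\tag{4.5}$$

**Lemma 4.4.** *Let $p<q$ be elements of $J$ with $\ell=q-p\ge32$.*

- (a) *For $z\in\{z_p,z_q\}$, we have $\sum_{j=1}^d(\ell+|b_j-z|)^{-2}\le C/\ell$.*
- (b) *If $q+\ell\le d$, then $\sum_{q-\ell/2\le k\le q}F_k\le48$.*
- (c) *If $p\ge\ell$, then $\sum_{p\le k\le p+\ell/2}F_k\le48$.*

**Proof of Lemma 4.4.** (a) Apply Lemma 4.3 to $(p,q]$. We have
$$\xi_k=(k-p)(q-k)+w_k-\frac{q-k}\ell w_p-\frac{k-p}\ell w_q\ge(k-p)(q-k)-1,$$
so $\max\xi_k\ge\ell^2/5$. Summation by parts and the Cauchy–Schwarz inequality give
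$$\sum_{p<k<q}\xi_k(b_k-b_{k+1})=\sum_{p<i\le q}(b_i-\overline b)^2\ge\frac{\ell^3}{25}.$$

By (4.5), $|b_i-z|\le3\ell$ for $p<i\le q$, and so $|b_i-b_j|\le3(\ell+|b_j-z|)$. Now (4.4) bounds the sum over $j\notin(p,q]$ by $C/\ell$. The remaining $\ell$ terms add up to at most $1/\ell$.

(b) Apply Lemma 4.3 to $(p,q+\ell]$. The average of $b_i$ over $(p,q]$ is
$$z_q+\ell+\frac{w_q-w_p}\ell\ge z_q+\ell-1.$$
By (4.5), the average over $(q,q+\ell]$ is at most $z_q+2$. Hence $\xi_q\ge\frac\ell2(\ell-3)\ge\ell^2/4$. By concavity, $\xi_k\ge\ell^2/8$ for $q-\ell/2\le k\le q$. The right side of (4.4) is $6\ell^2$, and (b) follows.

(c) Use $(p-\ell,q]$ in the same way. The two averages are at least $z_p-2$ and at most $z_p-\ell+1$, respectively. ∎

### 4.3. The lower bound

**Lemma 4.5.** *There is an absolute constant $L\ge32$ with the following property. If $k_0<k_1<\cdots<k_m$ are elements of $J$ with consecutive differences at least $L$, then*
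$$\sum_{k_{t-1}<k<k_{t+2}}F_k\ge c\qquad(1\le t\le m-2).$$

**Proof of Lemma 4.5.** The constants $c$ and $C$ below do not depend on $L$. For $0<t<m$, put
$$h_t=\min\{k_t-k_{t-1},\,k_{t+1}-k_t\},\qquad\psi_t(y)=\max\Big\{0,\ 1-\frac{|y-z_{k_t}|}{h_t}\Big\}.$$
The intervals $\{\psi_t>0\}$ are disjoint. By (4.5), $\psi_t(b_i)>0$ implies that $k_{t-1}<i\le k_{t+1}$.

In Steps 1 and 2 we fix $t$, and write $k,h,z,\psi$ for $k_t,h_t,z_{k_t},\psi_t$.

**Step 1 (the mass of $\psi$).** By Lemma 4.4(a), at most $Ch$ indices $i$ have $\psi(b_i)>0$.

Put $e=\lfloor h/8\rfloor\geq 4$. Then
$$\sum_{k-e<i\le k}(b_i-z)=e^2+w_k-w_{k-e}\le e^2+1,$$
and each term is at least $-2$. If more than $e/2$ of the terms exceeded $h/2\geq4e$, the sum would exceed $2e^2-e$, which is impossible. So at least $e/2$ of these indices have $\psi(b_i)\ge1/2$. Consequently
$$ch\le\sum_{i\le k}\psi(b_i)\le\sum_i\psi(b_i)\le Ch.\tag{4.6}$$
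Define $\theta^t=\sum_i\psi(b_i)\epsilon_i\big/\sum_i\psi(b_i)$.

**Step 2 (the estimate $H(\theta^t)\le C/h^2$).** A root not orthogonal to $\theta^t$ contains an index $i$ with $|b_i-z|<h$. For the roots $\pm(\epsilon_i-\epsilon_j)$,
$$\frac{|\psi(b_i)-\psi(b_j)|}{|b_i-b_j|}\le\frac1{\max\{h,|b_i-b_j|\}}\le\frac3{h+|b_j-z|}.$$
In types $B$, $C$, $D$ we have $z\ge2h$ and $b_j\ge0$. Hence
$$b_i+b_j\ge\frac{z+b_j}2\ge\frac{h+|b_j-z|}3,$$
and the same bound, with $6$ in place of $3$, holds for $\epsilon_i+\epsilon_j$. Taking $j=i$ covers the roots $\epsilon_i$ and $2\epsilon_i$.

We square these bounds, sum over $j$ by Lemma 4.4(a), and then sum over the at most $Ch$ values of $i$. The total is at most $C$. By (4.6), $H(\theta^t)\le C/h^2$.

**Step 3.** For $1\le t\le m-2$, write
$$\eta=\theta^t-\theta^{t+1}=\sum_k\xi_k\alpha_k.$$
The support of $\theta^t$ precedes that of $\theta^{t+1}$, so $0\le\xi_k\le1$. Moreover, $\xi_k=0$ unless $k_{t-1}<k<k_{t+2}$. By (4.6) we have $\xi_{k_t}\ge c$, and by Step 2 we have $H(\eta)\le C/L^2$.

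Choose $v\in\mathcal V$ with $\langle\alpha_{k_t},v\rangle\ge1$. Lemma 4.2 gives
$$c\le\langle\eta,v\rangle\le4\sum_{k_{t-1}<k<k_{t+2}}F_k+\frac CL.$$
It remains to fix $L$ large. ∎

**Proof of Theorem 1.7.** We may assume that $J$ is non-empty. Choose $k_0<\cdots<k_m$ in $J$ with consecutive differences at least $L$ and with $m+1\ge|J|/L$.

Fix an integer $e\ge0$, and consider the indices $k_t\le(k_0+k_m)/2$ such that
$$2^e\le k_t-k_0<2^{e+1}.$$
Suppose that there are $\mu\geq1$ of them. Let $q$ be the largest, and put $\ell=q-k_0$. All of them lie in $[q-\ell/2,q]$, and $q+\ell\le d$.

By Lemma 4.4(b), the forces on this interval add up to at most $48$. By Lemma 4.5, they add up to at least $c\lfloor(\mu-1)/3\rfloor$. Hence $\mu\le C$.

Only $O(\log d)$ values of $e$ occur. The indices $k_t\ge(k_0+k_m)/2$ are treated in the same way with Lemma 4.4(c). Thus $|J|\le C\log d$. At most four simple roots of the factor are omitted in the definition of $J$, so the proof is complete. ∎

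## 5. Smooth compactifications

In this section we prove Theorem 1.3. The *end roots* of a classical factor are $\alpha_1$ and $\alpha_{d-1}$ in type $A$, and $\alpha_1$ alone in types $B$, $C$, $D$.

**Proposition 5.1.** *Let $G$ be semisimple, with all simple factors of rank at least $10$, and let $X$ be a smooth Fano compactification. Suppose that, in each factor, some four consecutive roots among $\alpha_1,\dots,\alpha_{d-2}$ are not involved. Then every $v\in\mathcal V$ is the fundamental coweight dual to an end root.*

**Proof of Proposition 5.1.** In each step we follow a segment of dominant points until it first meets a facet given by some $v\in\mathcal V$, and we apply Lemma 2.3 at that point. In Steps 1 and 2 we work in one factor and keep all other coordinates equal to those of $2\rho$.

**Step 1 (none of $\alpha_2,\dots,\alpha_{d-2}$ is involved).** Suppose that $\alpha_k$ is involved, with $5\le k\le d-2$, while $\alpha_{k-4},\dots,\alpha_{k-1}$ are not. For $0\le\tau\le1$, put
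$$x(\tau)=2\rho+2\alpha_{k-4}+6\alpha_{k-3}+(8+4\tau)\alpha_{k-2}+(3+3\tau)\alpha_{k-1}+2\tau\alpha_k+(\tau-1)\alpha_{k+1}.$$
Its coordinates with indices $k-4,\dots,k+2$ are obtained by adding $\varrho_k$ to
$$10,\quad10,\quad6+4\tau,\quad-3-\tau,\quad-3-\tau,\quad-3-\tau,\quad-3-\tau.$$
So $x(\tau)$ is dominant, and it is orthogonal to $\alpha_{k-1}$, $\alpha_k$ and $\alpha_{k+1}$. For $v\in\mathcal V$,
$$\langle x(\tau)-2\rho,v\rangle=2\tau\langle\alpha_k,v\rangle+(\tau-1)\langle\alpha_{k+1},v\rangle.$$
This is at most $0$ when $\tau=0$, and it is at least $2$ for some $v$ when $\tau=1$.

The first facet met must therefore have $\langle\alpha_k,v\rangle>0$. The roots $\alpha_k$ and $\alpha_{k-1}+\alpha_k+\alpha_{k+1}$ are then both positive on $v$. They are orthogonal to $x(\tau)$ and to each other, which contradicts Lemma 2.3.

Similarly, suppose that $\alpha_k$ is involved, with $2\le k\le d-6$, while $\alpha_{k+1},\dots,\alpha_{k+4}$ are not. Replace each $\alpha_{k+j}$ by $\alpha_{k-j}$ in the definition of $x(\tau)$. The modified coordinates lie between $\varrho_{k+6}$ and $\varrho_{k-1}$ and are again non-increasing, so the same contradiction results.

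Thus the given run of non-involved roots extends to $\alpha_2$ on one side and to $\alpha_{d-2}$ on the other.

**Step 2 (in types $B$, $C$, $D$, only $\alpha_1$ can be involved).** By Step 1, the component of $v\in\mathcal V$ in the factor is
$$(v_1,v',\dots,v',v_d),\qquad|v_d|\le v'.$$
Suppose that $v'>0$ for some $v$. Then $v'\ge1/2$. For $0\le\tau\le\varrho_1$, put
$$x(\tau)=(\varrho_1,\tau,\dots,\tau,0,0,0,0).$$
We have
$$\langle x(\tau)-2\rho,v\rangle=v'\Big((d-5)\tau-\sum_{i=2}^{d-1}\varrho_i\Big)-v_d\varrho_d.$$
This vanishes identically if $v'=0$. If $v'>0$, it is negative at $\tau=0$, and at $\tau=\varrho_1$ it is at least
$$v'\big((d-1)(d-8)-4\varrho_d\big)>1.$$

So the segment meets a facet with $v'>0$. The root $\epsilon_{d-3}+\epsilon_{d-2}$ and one of the roots $\epsilon_{d-1}\pm\epsilon_d$ are positive on $v$. They are orthogonal to $x(\tau)$ and to each other, which again contradicts Lemma 2.3.

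**Step 3.** Every $v\in\mathcal V$ is now a combination of the coweights dual to end roots. Let $|v|$ be the sum of its coefficients. For $\tau\ge0$, define $x(\tau)$ by
$$(\varrho_1+\tau,\ \varrho_1+\tau,\ 0,\dots,0,\ \varrho_d-\tau,\ \varrho_d-\tau)$$
in each factor of type $A$, and by $(\varrho_1+\tau,\ \varrho_1+\tau,\ 0,\dots,0)$ in each other factor. Then $\langle x(\tau)-2\rho,v\rangle=\tau|v|$, so the first facet met is one for which $|v|$ is maximal.

The end roots are orthogonal to $x(\tau)$ and to one another. By Lemma 2.3, exactly one of them is positive on this $v$, and its value is $1$. Hence $\max|v|=1$, which proves the proposition. ∎

**Proof of Theorem 1.3.** The varieties (A), (C) and (D) are homogeneous Fano manifolds. The variety (B) is a smooth Kähler–Einstein Fano manifold by Theorem 1.2, because $2d$ does not divide $d^2$ when $d$ is odd. So all the listed products are Kähler–Einstein.

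Conversely, let $X$ be a smooth Kähler–Einstein compactification. Choose $r_0\ge10$ such that
$$C\log(r+1)<\Big\lfloor\frac{r-2}4\Big\rfloor\qquad\text{for all }r\ge r_0,$$
where $C$ is the constant of Theorem 1.7. Then Proposition 5.1 applies. Since $P$ is bounded, each factor contributes at least one element to $\mathcal V$.

By Theorem 2.2, the set $W\mathcal V$ generates $N$. Hence $N$ is the direct sum of its parts in the simple factors. Each part is the full coweight lattice in type $A$, and is $\mathbb Z^d$ in types $B$, $C$, $D$. Thus $G$ is a product of groups $PGL_d$, $SO_{2d+1}$, $Sp_{2d}$ and $SO_{2d}$. The polytope $WP$ splits accordingly, and so does $X$. We may therefore assume that $G$ is simple.

**Case 1 (types $B$, $C$, $D$).** There is only one possibility for $\mathcal V$, so $G$ has at most one smooth Kähler–Einstein compactification. It is therefore (C) or (D).

**Case 2 (type $A$, $|\mathcal V|=1$).** There are two possibilities, exchanged by $g\mapsto{}^tg^{-1}$. They are realized by the two embeddings in (A).

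**Case 3 (type $A$, $|\mathcal V|=2$).** By (2.1),
$$WP=\Big\{x:\ \sum_ix_i=0,\ \ |x_i|\le d\ \text{ for all }i\Big\}.$$
If $d$ is even, the vertex $(d,\dots,d,-d,\dots,-d)$ lies on $d$ facets of this polytope of dimension $d-1$. This contradicts Theorem 2.2, so $d$ is odd. By Lemma 3.2, with $x_i=y_i-d$, the polytope $P$ is that of $\mathcal Q_{d,d,2d}$. This is (B).

The proof of Theorem 1.3 is complete. ∎

## 6. Blow-ups with vector-valued parameters

In this section we prove Theorem 1.9. We drop the subscripts from $\mathcal T$, $\mathcal M$ and $\mathcal P$.

Choose a basis $e_{i,1},\dots,e_{i,s_i}$ of each $E_i$. Let $f_K$ be the Plücker coordinate that uses the first $k_i$ vectors of $E_i$ for every $i$. Let $U\subset\mathcal M$ be the open set on which the corresponding coordinate of $\mathbb P(V_K)$ is non-zero for all $K$. Each $V_K$ is an irreducible module for $\prod_iGL(E_i)$, so the translates of $U$ under this group cover $\mathcal M$.

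**Lemma 6.1.** *Let $t=3$ and $\{i,j,k\}=\{1,2,3\}$. Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard basis of $\mathbb Z^3$. For $B\in\mathbb N^3$ with sum $p-2$, the rational function*
$$R_{i,B}=\frac{f_{B+2\mathbf e_i}\,f_{B+\mathbf e_j+\mathbf e_k}}{f_{B+\mathbf e_i+\mathbf e_j}\,f_{B+\mathbf e_i+\mathbf e_k}}$$
*is a regular function on $U$.*

**Proof of Lemma 6.1.** Fix the $p-2$ initial basis vectors specified by $B$. Let $u,u'$ be the next two basis vectors of $E_i$, and let $v,w$ be the next ones of $E_j,E_k$. Write $[uv]$ for the Plücker coordinate that uses the fixed vectors together with $u$ and $v$. The three-term Plücker relation gives
$$R_{i,B}=\pm\frac{[uu'][vw]}{[uv][uw]}=\pm\frac{[u'w]}{[uw]}\pm\frac{[u'v]}{[uv]}.$$
The last two fractions are affine coordinates on the factors $\mathbb P(V_{B+\mathbf e_i+\mathbf e_k})$ and $\mathbb P(V_{B+\mathbf e_i+\mathbf e_j})$. ∎

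**Proof of Theorem 1.9.** The case $t=2$ is proved in [Fa].

**Case 1 ($p=1$ or $t=3$).** It suffices to work over $U$. There, each component of the Plücker vector equals $f_K$ times a vector of regular functions. So $\mathcal P^{-1}(U)=\operatorname{Proj}\mathcal A$, where $\mathcal A$ is the $\mathcal O_U$-algebra generated by the $f_K$ inside the function field of the affine cone over $G(p,n)$.

This algebra is graded by $\mathbb N^t$, with $f_K$ in degree $K$. We show that each non-zero graded piece is generated by one monomial. Each such piece is then free of rank one, and flatness follows. For $p=1$ there is only one monomial in each degree.

Let $t=3$. Call $K$ and $K'$ *close* if $K'-K$ is zero or has the form $\mathbf e_i-\mathbf e_j$. Suppose that they are not close. After exchanging them if necessary,
$$K'-K=a\alpha+a'\alpha',\qquad\alpha=\mathbf e_i-\mathbf e_j,\qquad\alpha'=\mathbf e_i-\mathbf e_k,$$
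with $a\ge a'\ge0$ and $a+a'\ge2$.

If $a'>0$, then
$$\frac{f_Kf_{K'}}{f_{K+a\alpha}\,f_{K+a'\alpha'}}$$
is the product of the $aa'$ functions $R_{i,B}$ attached to the unit rhombi of the parallelogram with these four vertices.

If $a'=0$, then $f_Kf_{K'}/(f_{K+\alpha}f_{K'-\alpha})$ is a product of functions of the form
$$\frac{f_{B+2\mathbf e_i}\,f_{B+2\mathbf e_j}}{f_{B+\mathbf e_i+\mathbf e_j}^2}=R_{i,B}R_{j,B}.$$

In both cases Lemma 6.1 shows that $f_Kf_{K'}$ is a regular multiple of a monomial of the same degree with smaller $|K|^2+|K'|^2$. Hence every monomial is a regular multiple of one whose indices are pairwise close. Such indices are vertices of a single cell of the standard triangulation of the triangle $\{K\ge0:\ \sum k_i=p\}$. They are determined, with their multiplicities, by their sum. This proves the claim.

**Case 2 ($p\ge2$ and $t\ge4$).** A general $p$-plane is the graph of linear maps $A_i:V\to E_i$, $2\le i\le t$, defined on a $p$-plane $V\subset E_1$. The component with $K=p\,\mathbf e_1$ determines $V$. The component with $K=(p-1)\mathbf e_1+\mathbf e_i$ then determines $A_i$ up to a scalar. So $\dim\mathcal T-\dim\mathcal M\le t-1$.

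Let a one-parameter subgroup $\lambda$ act on $e_{1,j}$ with weight $j-p+1$, and on $e_{i,j}$ with weight $j-1$ for $i\ge2$. The sum $E_-$ of the negative weight spaces has dimension $p-2$. The zero weight space $E_0$ has dimension $t$.

For a general $x\in G(p,n)$, the limit of $\lambda(z)x$ as $z\to0$ is $E_-\oplus V'$, where $V'$ is a general $2$-plane in $E_0$. On the other hand, each $V_K$ has a unique line of lowest weight, and the coordinate along that line is $f_K$. So the image of $\lambda(z)x$ in $\mathcal M$ tends to a point that does not depend on $x$.

The fiber of $\mathcal P$ over this point therefore contains a copy of $G(2,t)$. Its dimension is at least $2t-4>t-1$, so $\mathcal P$ is not flat.

The proof of Theorem 1.9 is complete. ∎

## References

[AK] V. Alexeev and L. Katzarkov, *On K-stability of reductive varieties*, Geom. Funct. Anal. 15 (2005).

[Ao] K. Aomoto, *Jacobi polynomials associated with Selberg integrals*, SIAM J. Math. Anal. 18 (1987).

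[Bo] C. Borell, *Complements of Lyapunov's inequality*, Math. Ann. 205 (1973).

[DP] C. De Concini and C. Procesi, *Complete symmetric varieties*, Lecture Notes in Math. 996, Springer, 1983.

[De1] T. Delcroix, *Kähler–Einstein metrics on group compactifications*, Geom. Funct. Anal. 27 (2017).

[De2] T. Delcroix, *K-stability of Fano spherical varieties*, Ann. Sci. Éc. Norm. Supér. 53 (2020).

[Fa] H. Fang, *Canonical blow-ups of Grassmann manifolds*, with an appendix by K. Chen, arXiv:2007.06200.

[FZ] H. Fang and M. Zhang, *Canonical blow-ups of Grassmannians II*, arXiv:2310.17367.

[Jo] K. Johansson, *On fluctuations of eigenvalues of random Hermitian matrices*, Duke Math. J. 91 (1998).

[KT] A. Knutson and T. Tao, *The honeycomb model of $GL_n(\mathbb C)$ tensor products I*, J. Amer. Math. Soc. 12 (1999).

[La] L. Lafforgue, *Chirurgie des grassmanniennes*, CRM Monograph Series 19, Amer. Math. Soc., 2003.

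[LPY] J.-H. Lee, K.-D. Park and S. Yoo, *K-stability of Gorenstein Fano group compactifications with rank two*, Internat. J. Math. 33 (2022).

[LTZ] Y. Li, G. Tian and X. Zhu, *Singular Kähler–Einstein metrics on $\mathbb Q$-Fano compactifications of Lie groups*, Math. Eng. 5 (2023).

[LXZ] Y. Liu, C. Xu and Z. Zhuang, *Finite generation for valuations computing stability thresholds and applications to K-stability*, Ann. of Math. 196 (2022).

[Pr] A. Prékopa, *On logarithmic concave measures and functions*, Acta Sci. Math. (Szeged) 34 (1973).

[Th] M. Thaddeus, *Complete collineations revisited*, Math. Ann. 315 (1999).

[Ti] D. A. Timashev, *Equivariant compactifications of reductive groups*, Sb. Math. 194 (2003).

[Zh] Z. Zhuang, *Optimal destabilizing centers and equivariant K-stability*, Invent. Math. 226 (2021).
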